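\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Doubles of free groups and finite-dimensional versus finite representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group. By a representation of $\Gamma$ we always mean a unitary one, and we call it \textbf{finite} if its image is a finite group. A family of representations is \textbf{dense} if its direct sum weakly contains every representation of $\Gamma$ (see \cite[Appendix F]{BHV}). In the terminology of Burton and Kechris \cite{BK}, this says that the direct sum is representation-maximal. The group $\Gamma$ is \textbf{RFD} if its finite-dimensional representations are dense. Equivalently, $C^*(\Gamma)$ is residually finite-dimensional, that is, the norm of each $b\in\mathbb{C}[\Gamma]$ in $C^*(\Gamma)$ is the supremum of $\|\rho(b)\|$ over finite-dimensional $\rho$. Following Lubotzky and Shalom \cite{LS}, $\Gamma$ has \textbf{property FD} if its finite representations are dense.

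Free groups are RFD by a theorem of Choi \cite{C}, and they have property FD by \cite[Theorem 2.2]{LS}. Property FD is also proved for surface groups in \cite{LS}, and for many further groups by Fournier-Facio and Willett \cite{FW}. On the other hand, Bekka \cite{B2} showed that the residually finite group $\mathrm{SL}_3(\mathbb{Z})$ is not RFD. Clearly
\[
\text{FD}\implies\text{RFD},
\]
and the group $\mathbb{Q}$, which has no nontrivial finite quotient, shows that this cannot be reversed in general. No such example is finitely generated. Indeed, finitely generated linear groups are residually finite by Malcev's theorem, so every finite-dimensional representation of a finitely generated group gives rise to many finite ones. As far as we know, the following has been open since property FD was introduced.

\begin{problem}\label{prob}
Does every finitely generated RFD group have property FD?
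\end{problem}

We show that the answer is no. The counterexample is built from a subgroup of a free group. For $H\leq G$ put
\[
\Gamma_H=\langle G,a \mid a^2=1,\ ah=ha \text{ for } h\in H\rangle=G*_H(H\times\mathbb{Z}/2).
\]
If $F$ is a free group with finite basis $S$, $\sigma$ is a representation of $F$ and $\xi$ is a vector in its space, write
\[
\mathcal{E}(\xi)=\sum_{s\in S}\|\sigma(s)\xi-\xi\|^2 .
\]
We call a normal subgroup $N$ of $F$ \textbf{$\kappa$-expanding} if $\mathcal{E}(\xi)\geq\kappa\|\xi\|^2$ holds in every finite representation of $F/N$ without nonzero invariant vectors. In other words, $F/N$ has property $(\tau)$ with constant $\kappa$.

\begin{theorem}\label{thm1}
There are a free group $F$ with finite basis $S$, a number $\kappa>0$ and a subgroup $H$ of $G=F*\mathbb{Z}$ such that:
\begin{enumerate}[(i)]
\item $H\cap F=\{1\}$;
\item $\Gamma_H$ is RFD;
\item for every normal subgroup $U$ of finite index in $G$, the group $HU$ contains a $\kappa$-expanding normal subgroup of $F$.
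\end{enumerate}
\end{theorem}

From this we derive the answer to Problem \ref{prob}.

\begin{theorem}\label{thm2}
Let $H\leq G$ be as in Theorem \ref{thm1}. Then $\Gamma_H$ and the torsion-free group $G*_HG$ are finitely generated and RFD, and neither has property FD.
\end{theorem}

The idea of retaining a dense list of models is taken from \cite{BK}, where maximality for representations is separated from maximality for actions. There, subgroups of a free group are assembled from finite graphs in such a way that every member of a dense list of finite models survives in the limit. This gives the weaker kind of maximality. The stronger kind is then refuted by restricting to a free subgroup on which a spectral gap is forced. The models in \cite{BK} are finite actions, which is exactly what we have to avoid. We replace them by a dense list of finite-dimensional representations whose images have property $(\tau)$ with a uniform constant (Lemma \ref{lem1}).

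Some other ingredients are borrowed as well. Dense Kazhdan subgroups of $\SO(n)$ come from work of Margulis \cite{M1} on invariant means. Expansion in a semidirect product is obtained by averaging one generator over its conjugates, as in Alon--Lubotzky--Wigderson \cite{ALW} and Rozenman--Shalev--Wigderson \cite{RSW}. We also use Stallings graphs \cite{S}, the passage from vectors to square roots of density matrices as in \cite{B1}, and cutoffs modelled on Arveson's quasicentral approximate units \cite{A}.

Besides the theorems of Malcev and of Lubotzky--Shalom on free groups quoted above, we rely on the following results.

\begin{enumerate}[(a)]
\item (Kassabov \cite{K}.) There are $d\geq 2$ and $0<\kappa_0\leq 1$ such that each alternating group $\Alt(m)$ has generators $t_1,\dots,t_d$ with $\sum_i\|\gamma(t_i)\xi-\xi\|^2\geq\kappa_0\|\xi\|^2$ in every representation $\gamma$ without nonzero invariant vectors.
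\item (Margulis \cite{M1}, \cite{M2}.) For $n\geq5$, the group $\SO(n,\mathbb{Z}[1/5])$ is dense in $\SO(n)$ and has property (T). It is a lattice in the higher rank group $\SO(n,\mathbb{Q}_5)$, and each of its non-central normal subgroups has finite index.
\item For matrices $A,B$ of the same shape, $\|(AA^*)^{1/2}-(BB^*)^{1/2}\|_2^2\leq2\|A-B\|_2^2$ (Araki--Yamagami \cite{AY}). If $A,B\geq 0$, then $\|A^{1/2}-B^{1/2}\|_2^2\leq\|A-B\|_1$ (Powers--St{\o}rmer \cite{PS}).
\end{enumerate}

Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $\|\cdot\|_1$ is the trace norm, both unnormalized.

\textbf{From now on}, $d$ and $\kappa_0$ are as in (a), and $\kappa=\kappa_0/100$. The group $F$ is free on $S=\{s_0,s_1,\dots,s_d\}$, and $F_0=\langle s_1,\dots,s_d\rangle$. The group $G$ is free on $Y=S\cup\{x\}$.

\section{Proof of Theorem \ref{thm1}}

Three lemmas are stated in Subsection \ref{subsec1}. We use them in Subsection \ref{subsec2} to construct $H$, and we prove them in Subsection \ref{subsec3}.

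\subsection{Statements of lemmas}\label{subsec1}

\begin{definition}
A finite-dimensional representation $\theta$ of $F$ is \textbf{good} if $\theta(F_0)$ is finite and $\ker\theta$ is $\kappa$-expanding.
\end{definition}

Goodness depends only on the kernel, and the trivial representation is good. No spectral gap is required of $\theta$ itself. In fact, the first lemma says that good representations approximate everything.

\begin{lemma}\label{lem1}
Let $\theta$ be good, let $\pi$ be any representation of $F$, let $\mathcal{V}$ be a finite-dimensional subspace of its space, and let $\epsilon>0$. There are a finite-dimensional representation $\rho$ of $F$ and an isometry $J$ from $\mathcal{V}$ into its space such that $\theta\oplus\rho$ is good and
\[
\|\rho(s)J\xi-J\pi(s)\xi\|\leq\epsilon\|\xi\|\qquad\text{whenever } s\in S \text{ and } \xi,\pi(s)\xi\in\mathcal{V}.
\]
\end{lemma}

A \textbf{diagram} is a finite set $\Theta$ together with a partial injection $v\mapsto y\cdot v$ of $\Theta$ for each $y\in Y$. We view it as a graph, with an edge labelled $y$ from $v$ to $y\cdot v$. For $g\in G$, we define $g\cdot v$ by applying the letters of the reduced word for $g$ from right to left, when this is possible. Thus reduced words correspond to paths without backtracking. If $g\cdot(h\cdot v)$ is defined, it equals $(gh)\cdot v$. So the elements fixing a vertex form a subgroup of $G$, which is the fundamental group of the graph at that vertex. When $\Theta$ is connected and has a base vertex $o$, we write $H(\Theta)$ for the subgroup fixing $o$.

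\begin{definition}
A diagram is \textbf{admissible} if
\begin{enumerate}
\item[\rm(A1)] each $g\in G\setminus\{1\}$ fixes at most one vertex, and
\item[\rm(A2)] no $g\in F\setminus\{1\}$ fixes a vertex.
\end{enumerate}
\end{definition}

The ordered pairs of distinct vertices form a diagram under $y\cdot(v,w)=(y\cdot v,y\cdot w)$, and (A1) says that this diagram is a forest. Condition (A2) says that the edges of $\Theta$ with labels in $S$ form a forest.

\begin{lemma}\label{lem2}
Let $\Theta$ be a connected admissible diagram with a base vertex, let $N\neq\{1\}$ be a normal subgroup of $G$, and let $g\in G$. There is a connected admissible diagram $\Theta'\supseteq\Theta$ such that $H(\Theta')$ is generated by $H(\Theta)$ and one element of $gN$.
\end{lemma}

Each $\Gamma_H$ is a quotient of $G*\langle a\rangle=G*\mathbb{Z}/2$. For $b\in\mathbb{C}[G*\langle a\rangle]$, let $\|b\|_H$ be the norm of its image in $C^*(\Gamma_H)$. This can only decrease as $H$ grows.

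\begin{lemma}\label{lem3}
Let $\Theta$ be a connected admissible diagram with a base vertex, and let $H=H(\Theta)$. Let $\theta$ be good, $b\in\mathbb{C}[G*\langle a\rangle]$ and $\epsilon>0$. There is a finite-dimensional representation $\rho$ of $\Gamma_H$ such that $\theta\oplus(\rho\upharpoonright F)$ is good and $\|\rho(b)\|\geq\|b\|_H-\epsilon$.
\end{lemma}

\subsection{Main argument}\label{subsec2}

Let $b_1,b_2,\dots$ list the elements of $\mathbb{C}[G*\langle a\rangle]$ with coefficients in $\mathbb{Q}+i\mathbb{Q}$, each infinitely often. Let $U_1,U_2,\dots$ list the normal subgroups of finite index in $G$.

We construct connected admissible diagrams $\Theta_0\subseteq\Theta_1\subseteq\cdots$ with a common base vertex, and good representations $\theta_0,\theta_1,\dots$ of $F$. Write $H_n=H(\Theta_n)$. Let $\Theta_0$ have one vertex and no edges, and let $\theta_0$ be trivial.

Suppose that $\Theta_{n-1}$ and $\theta_{n-1}$ are given. By Lemma \ref{lem3} there is a finite-dimensional representation $\rho_n$ of $\Gamma_{H_{n-1}}$ such that $\theta_n=\theta_{n-1}\oplus(\rho_n\upharpoonright F)$ is good and
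\begin{equation}\label{eq:norm}
\|\rho_n(b_n)\|\geq\|b_n\|_{H_{n-1}}-\frac1n .
\end{equation}
Put
\[
N_n=\bigcap_{i=1}^n\ker(\rho_i\upharpoonright G).
\]
Then $N_n\cap F=\ker\theta_n$. This group is infinite because $\theta_n(F_0)$ is finite. Hence $N=N_n\cap U_n$ is a nontrivial normal subgroup of $G$, of finite index in $N_n$. Starting from $\Theta_{n-1}$, apply Lemma \ref{lem2} once for each coset $gN\subseteq N_n$, and call the result $\Theta_n$. Then
\begin{equation}\label{eq:step}
H_n\leq H_{n-1}N_n\qquad\text{and}\qquad N_n\leq H_nU_n .
\end{equation}

Let $H=\bigcup_nH_n$. Part (i) of the theorem follows from (A2). Part (iii) follows from (\ref{eq:step}), since $HU_n$ contains the $\kappa$-expanding subgroup $\ker\theta_n$.

For (ii), note that the groups $N_n$ decrease. So (\ref{eq:step}) gives $H\leq H_{n-1}N_n$ for each $n$, and therefore $\rho_n(H)=\rho_n(H_{n-1})$ commutes with $\rho_n(a)$. Thus every $\rho_n$ is a representation of $\Gamma_H$. By (\ref{eq:norm}) we have $\|\rho_n(b_n)\|\geq\|b_n\|_H-1/n$. It follows that $\sup_n\|\rho_n(b)\|=\|b\|_H$ for every $b$ in our list, and by continuity for every $b$. Hence $\Gamma_H$ is RFD.

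\subsection{Proofs of lemmas}\label{subsec3}

\begin{proof}[Proof of Lemma \ref{lem1}]
We first simplify $\pi$. For each $s\in S$, extend the restriction of $\pi(s)$ to $\mathcal{V}\cap\pi(s)^{-1}\mathcal{V}$ to a unitary of $\mathcal{V}$. In this way we may assume that $\pi$ is a representation on $\mathcal{V}$.

Let $\pi'$ be an irreducible summand of $\pi$. Choose a vector $\xi$ and elements $g_i\in F$ such that the $\pi'(g_i)\xi$ form a basis of its space. Since $F$ has property FD, there are finite representations $\sigma_j$ and vectors $\xi_j$ with $\langle\sigma_j(g)\xi_j,\xi_j\rangle\to\langle\pi'(g)\xi,\xi\rangle$ for all $g$. The linear maps $J_j\colon\pi'(g_i)\xi\mapsto\sigma_j(g_i)\xi_j$ satisfy $J_j^*J_j\to1$ and $\|\sigma_j(s)J_j-J_j\pi'(s)\|\to0$. Their polar parts are eventually isometries with the same property. Taking direct sums, we may therefore assume that $\pi$ is finite. A finite representation is contained in an even multiple of the regular representation of its image. So we may finally assume that $\mathcal{V}=\mathbb{C}^n$ with $n\geq5$, and that $\pi(F)$ lies in the group $\Alt(n)$ of even permutation matrices.

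Let $L$ be the normal closure of $\Alt(n)$ in $\SO(n,\mathbb{Z}[1/5])$. It is perfect, being generated by perfect groups. By (b) it has finite index. So it has property (T), it is finitely generated, and all its subgroups of finite index are dense in the connected group $\SO(n)$. Let $\mathcal{R}$ be the set of nontrivial irreducible finite representations of $L$.

\begin{claim}\label{cla1}
There are generators $z_1=1,z_2,\dots,z_k$ of $L$, possibly with repetitions, and $\beta<1$, such that $\|z_i-1\|<\epsilon$ for all $i$ and
\[
\Big\|\frac1k\sum_{i=1}^k\sigma(z_i)\Big\|\leq\frac14,\qquad
\Big\|\frac1k\sum_{i=1}^ku_i\sigma(z_i)\Big\|\leq\beta
\]
for all $\sigma\in\mathcal{R}$ and all complex numbers $u_i$ of modulus one.
\end{claim}

To see this, let $O=\{z\in\SO(n):\|z-1\|<\epsilon\}$ and choose a nonempty open set $B$ with $BB^{-1}\subseteq O$. The function $\psi(g)=\mathrm{vol}(gB\cap B)$ is nonnegative and vanishes outside $O$. It is the matrix coefficient of $1_B\in L^2(\SO(n))$, where Haar measure has total mass one. Let $\mu$ be the uniform measure on a finite symmetric generating set of $L$ containing $1$. By property (T), there is $\lambda<1$ such that $\mu$ has norm at most $\lambda$ in each representation of $L$ without nonzero invariant vectors.

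For $\sigma\in\mathcal{R}$, the representation $L^2(\SO(n))\otimes\sigma$ has no nonzero invariant vectors, because $\ker\sigma$ is dense in $\SO(n)$. The same is true of the orthogonal complement of the constants in $L^2(\SO(n))$. Therefore
\[
\Big\|\sum_g\mu^{*j}(g)\psi(g)\sigma(g)\Big\|\leq\lambda^j
\qquad\text{and}\qquad
\sum_g\mu^{*j}(g)\psi(g)\to\mathrm{vol}(B)^2>0 .
\]
For large $j$, normalizing $\psi\cdot\mu^{*j}$ thus gives a finitely supported probability measure on $L\cap O$ whose norm in each $\sigma\in\mathcal{R}$ is at most $1/8$. Since $L$ is dense in a connected group, it is generated by $L\cap O$, and hence by a finite subset of $L\cap O$. Changing our measure by less than $1/8$ in $\ell^1(L\cap O)$, we can make its weights rational and its support a finite generating set containing $1$. This gives $z_1,\dots,z_k$ satisfying the first inequality.

Suppose that no $\beta<1$ satisfies the second. Then there are $\sigma_j\in\mathcal{R}$, unit vectors $\xi_j$ and scalars $u_{i,j}$ of modulus one with $\|\frac1k\sum_iu_{i,j}\sigma_j(z_i)\xi_j\|\to1$. By uniform convexity, $u_{i,j}\sigma_j(z_i)\xi_j-u_{1,j}\xi_j\to0$ for each $i$. Pass to a subsequence along which the scalars converge. Then for each $g\in L$ there is a scalar $\chi(g)$ with $\sigma_j(g)\xi_j-\chi(g)\xi_j\to0$. The function $\chi$ is a character of the perfect group $L$, so it is trivial. This contradicts the first inequality, and Claim \ref{cla1} follows.

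Now let $r$ be large and put $m=kr$. The group $\Lambda=L^m\rtimes\Alt(m)$ acts faithfully and unitarily on $(\mathbb{C}^n)^m$. Call a map $\iota\colon\{1,\dots,m\}\to\{1,\dots,k\}$ balanced if all its fibers have size $r$. Fix a balanced $\iota_0$ and put $\mathbf{z}=(z_{\iota_0(1)},\dots,z_{\iota_0(m)})\in L^m$.

\begin{claim}\label{cla2}
If $r$ is large enough, then for every nontrivial irreducible finite representation $\tau$ of $L^m$ the operator
\[
Z_\tau=\frac{1}{|\Alt(m)|}\sum_{c\in\Alt(m)}\tau(c\mathbf{z}c^{-1})
\]
has norm at most $1/2$.
\end{claim}

Write $\tau=\tau_1\otimes\cdots\otimes\tau_m$, where $q\geq1$ of the factors are in $\mathcal{R}$ and the others are trivial. For $r\geq2$, $\Alt(m)$ is transitive on balanced maps. So $Z_\tau$ is the expectation of $\bigotimes_j\tau_j(z_{\iota(j)})$ for a uniformly random balanced $\iota$.

{\it Case 1}: $q\leq\sqrt m$. Choose $j$ with $\tau_j\in\mathcal{R}$, and condition on the values of $\iota$ at the other $q-1$ nontrivial coordinates. The conditional law of $\iota(j)$ is within $2q/(m-q)$ of the uniform law in $\ell^1$. By Claim \ref{cla1},
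\[
\|Z_\tau\|\leq\frac14+\frac{2\sqrt m}{m-\sqrt m}.
\]

{\it Case 2}: $q>\sqrt m$. Let $p_m$ be the probability that a uniformly random map is balanced. There are at most $(m+1)^k$ possible lists of fiber sizes, and the balanced one is the most likely, so $p_m\geq(m+1)^{-k}$. Expanding the tensor product shows that
\[
Z_\tau=\frac1{p_m}\int_{\mathbb{T}^k}(u_1\cdots u_k)^{-r}\bigotimes_{j=1}^m\Big(\frac1k\sum_{i=1}^ku_i\tau_j(z_i)\Big)\,du .
\]
Hence $\|Z_\tau\|\leq(m+1)^k\beta^{\sqrt m}$.

Both bounds are below $1/2$ for large $r$, which proves Claim \ref{cla2}.

Let $P$ be the finite group $\{(\theta(g),\pi(g)):g\in F_0\}$. Fix $r\geq2$ as in Claim \ref{cla2}, with $m\geq2|P|+7$. Let $t_1,\dots,t_d\in\Alt(m)$ be as in (a), and let $\Delta\colon L\to L^m$ be the diagonal map, whose image commutes with $\Alt(m)$. Define $\rho\colon F\to\Lambda$ by
\[
\rho(s_0)=\Delta(\pi(s_0))\,\mathbf{z},\qquad\rho(s_i)=\Delta(\pi(s_i))\,t_i\quad(1\leq i\leq d).
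\]
The isometry $J\xi=m^{-1/2}(\xi,\dots,\xi)$ satisfies $\|\rho(s)J-J\pi(s)\|\leq\epsilon$ for all $s\in S$. It remains to prove that $\theta\oplus\rho$ is good. Let $\Lambda'\leq\theta(F)\times\Lambda$ be its image.

The image of $F_0$ is naturally a subgroup of $P\times\Alt(m)$ that projects onto both factors. Since $\Alt(m)$ is simple and larger than $P$, it is the whole product. In particular it is finite, and $\Lambda'$ contains $1\times\Alt(m)$.

It follows that $\Lambda'\cap(1\times L^m)$ is invariant under $\Alt(m)$ and contains all the elements
\[
\rho(s_0)^{-1}c\rho(s_0)c^{-1}=\mathbf{z}^{-1}c\mathbf{z}c^{-1},\qquad c\in\Alt(m).
\]
As $z_1=1$, it therefore contains $(z_i,z_i^{-1},1,\dots,1)$ and $(z_i,1,z_i^{-1},1,\dots,1)$ for all $i$. Each of these two families generates a group that projects onto $L$ in the first coordinate. Commutators between the two groups generate $[L,L]=L$ in the first coordinate alone. So $\Lambda'$ contains $1\times L^m$, and
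\[
\Lambda'=\theta(F)\times\Lambda .
\]

Let $\sigma$ be a nontrivial irreducible finite representation of $\Lambda'$, viewed also as a representation of $F$, and let $\xi$ be a unit vector. We must show that $\mathcal{E}(\xi)\geq\kappa$. If $\sigma$ is trivial on $\Lambda$, this holds because $\theta$ is good. So assume that it is not, in which case $\Lambda$ has no nonzero invariant vector. Let $e$ be the projection onto the $\Alt(m)$-invariant vectors. We prove the two estimates
\begin{equation}\label{eq:two}
\mathcal{E}(\xi)\geq\frac{\kappa_0}{4}\|\xi-e\xi\|^2,\qquad\|e\sigma(s_0)e\|\leq\frac12 .
\end{equation}

For the first, decompose $\sigma\upharpoonright F_0$ into irreducible representations $\alpha\otimes\gamma$ of $P\times\Alt(m)$. Consider a summand with $\gamma$ nontrivial, so that $\dim\gamma\geq m-1\geq2|P|$. View a vector in it as a matrix $A$ with $\dim\gamma$ rows and $\dim\alpha$ columns, and put $X=(AA^*)^{1/2}$. Then $\|X\|_2=\|A\|_2$, and $X$ has rank at most $|P|$. The projection of $X$ onto the scalar matrices therefore has squared norm
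\[
\frac{(\tr X)^2}{\dim\gamma}\leq\frac12\|X\|_2^2 .
\]
The scalars are the only matrices invariant under conjugation by $\gamma$. So (c) and (a) give
\[
2\sum_{i=1}^d\|\sigma(s_i)A-A\|_2^2\geq\sum_{i=1}^d\|\gamma(t_i)X\gamma(t_i)^*-X\|_2^2\geq\frac{\kappa_0}{2}\|A\|_2^2 .
\]
Summing over these summands proves the first estimate.

For the second, if $L^m$ acts trivially then $e=0$. Otherwise the normal subgroup $L^m$ has no nonzero invariant vectors. The image of $s_0$ in $\Lambda'$ is the product of $(\theta(s_0),\Delta(\pi(s_0)))$, which commutes with $\Alt(m)$, and $(1,\mathbf{z})$. Moreover
\[
e\sigma(\mathbf{z})e=\frac{1}{|\Alt(m)|}\sum_c\sigma(c\mathbf{z}c^{-1})\,e ,
\]
so Claim \ref{cla2} applies.

From (\ref{eq:two}) we obtain
\[
1-\|\xi-e\xi\|-\mathcal{E}(\xi)^{1/2}\leq\|e\sigma(s_0)\xi\|\leq\frac12+\|\xi-e\xi\| ,
\]
and hence
\[
\frac12\leq2\|\xi-e\xi\|+\mathcal{E}(\xi)^{1/2}\leq5\big(\mathcal{E}(\xi)/\kappa_0\big)^{1/2}.
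\]
Thus $\mathcal{E}(\xi)\geq\kappa_0/100=\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Write $s=s_0$. By (A2) there is a vertex $v_0$ at which $s$ is undefined. Add a new vertex $o'=s\cdot v_0$, and choose $t\in G$ with $t\cdot o=o'$. Put $g'=tgt^{-1}$ and let $l$ be its length. Choose $c\in N\setminus\{1\}$ whose reduced word begins and ends with $s_1^{\pm1}$. Such an element is obtained by conjugating an element of $N\setminus\langle s_1\rangle$ by a high power of $s_1$. For a large integer $M$, put
\[
h=(x^{l+1}cx^{-l-1})\,g'\,(s^{M+l}cs^{-M-l})\,(x^{-1}cx)\in g'N .
\]
The reduced word for $h$ begins and ends with $x$, and it contains the subword $w=s^Mcs^{-M}$. Apart from the two long runs of $s^{\pm1}$ that meet this subword, its number of letters is bounded independently of $M$.

Form $\Theta'$ by attaching at $o'$ a new circuit that spells $h$. This is a diagram, since the edges at $o'$ are an incoming $s$-edge, an incoming $x$-edge and an outgoing $x$-edge. The group $H(\Theta')$ is generated by $H(\Theta)$ and $t^{-1}ht\in gN$. The new circuit contains an $x$-edge, so (A2) still holds.

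We next check that $w\cdot v$ is defined for only one vertex $v$ of $\Theta'$. Let $I$ be the segment of the new circuit that spells the factor $c$ of $w$. For large $M$, the two long runs are the only maximal directed $s$-paths of length at least $M$, and they start at the two ends of $I$. If $w\cdot v$ is defined, then $s^{-M}\cdot v$ starts a directed $s$-path of length $M$ and meets an $s_1$-edge. So it is an end of $I$. From one end, $I$ spells $c$. From the other it spells $c^{-1}\neq c$, so $c$ is undefined there. This determines $v$.

Suppose that $u\neq1$ fixes two distinct vertices of $\Theta'$. We may assume that $u$ is cyclically reduced. Then $u$ traces two closed paths without backtracking, and every cyclic permutation of $u^{\pm1}$ also fixes two distinct vertices. If neither path uses the new circuit, both lie in $\Theta$, contrary to (A1) for $\Theta$. Otherwise one of them runs through the whole circuit, and some cyclic permutation of $u^{\pm1}$ ends in $w$. Then $w$ is defined at two vertices, which is impossible. So (A1) holds for $\Theta'$.
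\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
Choose a representation $\pi$ of $\Gamma_H$ on a space $\mathcal{H}$ and a unit vector $\xi$ with $\|\pi(b)\xi\|>\|b\|_H-\epsilon/2$. Let $\mathcal{V}$ be the span of the vectors $\pi(g)\xi$, where $g$ ranges over a ball of $G*\langle a\rangle$ that contains the support of $b$. Let $T_*\colon\mathcal{V}\to\mathcal{H}$ be the inclusion.

Given $0<\eta<1$, we will find a finite-dimensional representation $\rho$ of $\Gamma_H$ with $\theta\oplus(\rho\upharpoonright F)$ good, and an isometry $I_*$ of $\mathcal{V}$ into its space, such that
\begin{equation}\label{eq:goal}
\|I_*^*\rho(y)I_*-T_*^*\pi(y)T_*\|\leq8\eta\qquad(y\in Y\cup\{a\}).
\end{equation}
This suffices. Indeed, (\ref{eq:goal}) then also holds for $y^{-1}$. It gives $\|\rho(y^{\pm1})I_*\zeta-I_*\pi(y^{\pm1})\zeta\|^2\leq16\eta$ for every unit vector $\zeta\in\mathcal{V}$ with $\pi(y^{\pm1})\zeta\in\mathcal{V}$. So for small $\eta$, the vector $\rho(b)I_*\xi$ is within $\epsilon/2$ of $I_*\pi(b)\xi$.

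Let $\Omega$ be the disjoint union of $\Theta$ and a star with center $*$ and leaves $y\cdot *$, $y\in Y$. This diagram is admissible. Let $\delta=1/n$, where $n$ is large. We write $O(\delta)$ for a quantity bounded by $\delta$ times a constant that depends only on $\Omega$. In particular these constants do not depend on the dimensions of the spaces below.

\medskip
{\it Step 1: an approximate model on $\Omega$.} We construct finite-dimensional Hilbert spaces $E_v$ and contractions $T_v\colon E_v\to\mathcal{H}$ for $v\in\Omega$, and a unitary $u_{y,v}\colon E_v\to E_{y\cdot v}$ for each edge, such that
\begin{equation}\label{eq:approx}
\|\pi(y)T_v-T_{y\cdot v}u_{y,v}\|\leq\delta .
\end{equation}
On the star, let all the spaces be $\mathcal{V}$, let $u_{y,*}=1$, and let $T_{y\cdot*}=\pi(y)T_*$.

Put $p=(1+\pi(a))/2$. This projection commutes with $\pi(H)$. So for $v=g\cdot o\in\Theta$, the space $\mathcal{K}_v=\pi(g)p\mathcal{H}$ depends only on $v$, and $\pi(y)\mathcal{K}_v=\mathcal{K}_{y\cdot v}$. Choose recursively finite-dimensional subspaces $K_v^0\subseteq K_v^1\subseteq\cdots$ of $\mathcal{K}_v$ such that $p\mathcal{V}\subseteq K_o^0$ and, whenever $w=y\cdot v$,
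\[
\pi(y)K_v^j\subseteq K_w^{j+1},\qquad\pi(y)^{-1}K_w^j\subseteq K_v^{j+1}.
\]
Let $P_v^j$ be the projection of $\mathcal{H}$ onto $K_v^j$, put $P_v^{-1}=0$, and let $C_v=\frac1n\sum_{j=0}^{n-1}P_v^j$. Summing the inequalities $P_w^{j-1}\leq\pi(y)P_v^j\pi(y)^*\leq P_w^{j+1}$ gives
\[
\|\pi(y)C_v-C_w\pi(y)\|\leq\delta .
\]
Let $E_v$ be the direct sum of $K_v^{n+1}$ and an auxiliary space, chosen so that all $E_v$, $v\in\Theta$, have the same dimension. Let $T_v$ be $C_v$ on $K_v^{n+1}$ and zero on the auxiliary space. Let $u_{y,v}$ be any unitary that agrees with $\pi(y)$ on $K_v^n$.

On $K_v^n$, the bound (\ref{eq:approx}) follows from the last display. On $E_v\ominus K_v^n$ both terms in (\ref{eq:approx}) vanish, because $u_{y,v}$ maps this space to the orthogonal complement of $\pi(y)K_v^n\supseteq K_w^{n-1}$. This proves (\ref{eq:approx}). Also $T_oT_o^*=C_o^2$ and $p\mathcal{V}\subseteq K_o^0$, so
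\begin{equation}\label{eq:p}
T_oT_o^*T_*=pT_* .
\end{equation}

\medskip
{\it Step 2: an exactly invariant Gram matrix.} By (\ref{eq:approx}), the operators $M_{v,w}=T_v^*T_w$ satisfy the relations
\begin{equation}\label{eq:inv}
u_{y,v}^*\,M_{y\cdot v,\,y\cdot w}\,u_{y,w}=M_{v,w}
\end{equation}
up to an error of $2\delta$, whenever $y\cdot v$ and $y\cdot w$ are defined. By (A1), the pairs of distinct vertices form a forest. In each of its trees, keep the operator at one pair and redefine the others by means of (\ref{eq:inv}). Then replace $M_{v,w}$ by $\frac{1-\eta}{2}(M_{v,w}+M_{w,v}^*)$ for $v\neq w$, and put $M_{v,v}=1$. The resulting family satisfies (\ref{eq:inv}) exactly. It also satisfies $M_{w,v}=M_{v,w}^*$ and
\begin{equation}\label{eq:close}
\|M_{v,w}-(1-\eta)T_v^*T_w\|=O(\delta)\qquad(v\neq w).
\end{equation}

\medskip
{\it Step 3: realizing it in a good representation of $F$.} By (A2), the $S$-edges of $\Omega$ form a forest. Choose a root in each of its trees, and write $v=g_v\cdot r(v)$, where $r(v)$ is a root and $g_v\in F$. Then $g_{s\cdot v}=sg_v$ for $s\in S$. Identify $E_v$ with $E_{r(v)}$ along the tree, so that $u_{s,v}=1$ for $s\in S$. Then $\|T_v-\pi(g_v)T_{r(v)}\|=O(\delta)$.

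Apply Lemma \ref{lem1} to the direct sum of $\pi\upharpoonright F$ and the regular representation of $F$. With a large enough subspace and a small enough error, we obtain $\rho_0$ and $J$ with the following three properties:
\begin{itemize}
\item $\theta\oplus\rho_0$ is good;
\item $\rho_0$ is injective on the finite set $D=\{g_v^{-1}g_w:v,w\in\Omega\}$;
\item the contractions $A_v=\rho_0(g_v)JT_{r(v)}$ satisfy $\|A_v^*A_w-T_v^*T_w\|=O(\delta)$.
\end{itemize}
Note that $\rho_0(s)A_v=A_{s\cdot v}$ for $s\in S$. Put
\[
R_{v,w}=M_{v,w}-(1-\eta)A_v^*A_w .
\]
Then $R_{v,v}\geq\eta$, and $\|R_{v,w}\|=O(\delta)$ for $v\neq w$. Also $R_{s\cdot v,s\cdot w}=R_{v,w}$ for $s\in S$ whenever the left side is defined.

Let $E$ be the direct sum of the spaces $E_r$ over all roots $r$. Define $f\colon D\to B(E)$ by letting the $(r(v),r(w))$ entry of $f(g_v^{-1}g_w)$ be $R_{v,w}$, and letting all remaining entries be zero. To see that this is consistent, suppose that $(v',w')$ has the same roots as $(v,w)$ and $g_{v'}^{-1}g_{w'}=g_v^{-1}g_w$. Then the element $g_{v'}g_v^{-1}=g_{w'}g_w^{-1}$ of $F$ takes $v$ to $v'$ and $w$ to $w'$, so $R_{v',w'}=R_{v,w}$.

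By Malcev's theorem, $\rho_0(F)$ has a finite quotient $Q$ into which $D$ injects. Regard $f$ as a function on $Q$ that vanishes outside $D$, and consider the operator
\[
\Phi=\big(f(q^{-1}q')\big)_{q,q'\in Q}\quad\text{on}\quad\ell^2(Q)\otimes E .
\]
It is self-adjoint, and it commutes with the representation $\lambda$ of $F$ by left translations on the first factor. The diagonal entries of $f(1)$ are at least $\eta$. The values of $f$ have at most $|\Omega|^2$ other nonzero entries in all, each of norm $O(\delta)$. Hence $\Phi\geq\eta-O(\delta)\geq0$ when $n$ is large.

Define $B_v\zeta=\Phi^{1/2}(1_{\{g_v\}}\otimes\zeta)$ for $\zeta\in E_v=E_{r(v)}$. Then $B_v^*B_w=R_{v,w}$ and $\lambda(s)B_v=B_{s\cdot v}$. Put
\[
\rho\upharpoonright F=\rho_0\oplus\lambda,\qquad I_v\zeta=\big(\sqrt{1-\eta}\,A_v\zeta,\ B_v\zeta\big).
\]
Since $\rho_0\oplus\lambda$ has the same kernel as $\rho_0$, the representation $\theta\oplus(\rho\upharpoonright F)$ is good. We have $I_v^*I_w=M_{v,w}$, so each $I_v$ is an isometry.

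\medskip
{\it Step 4: the generators $x$ and $a$.} By (\ref{eq:inv}), the assignment $I_v\zeta\mapsto I_{x\cdot v}u_{x,v}\zeta$, for $v$ in the domain of $x$ and $\zeta\in E_v$, preserves inner products. The space of $\rho_0\oplus\lambda$ is finite-dimensional, so this assignment extends to a unitary $\rho(x)$. We now have a representation $\rho$ of $G$ such that
\[
\rho(y)I_v=I_{y\cdot v}u_{y,v}
\]
for every edge of $\Omega$. In particular $\rho(H)$ preserves the range of $I_o$. Setting $\rho(a)=2I_oI_o^*-1$ therefore defines a representation of $\Gamma_H$.

For large $n$, (\ref{eq:close}) gives $\|I_v^*I_w-T_v^*T_w\|\leq2\eta$ whenever $v\neq w$. Applied to the pair $(*,y\cdot*)$, this proves (\ref{eq:goal}) for $y\in Y$. Applied to $(*,o)$ and combined with (\ref{eq:p}), it gives $\|I_*^*I_oI_o^*I_*-T_*^*pT_*\|\leq4\eta$. This is (\ref{eq:goal}) for $y=a$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

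The group $\Gamma_H$ is generated by $Y\cup\{a\}$, and it is RFD by Theorem \ref{thm1}(ii). To show that it does not have property FD, we exhibit an inequality that all its finite representations satisfy.

\begin{claim}\label{cla3}
Let $\sigma$ be a finite representation of $\Gamma_H$, and let $\xi$ be a unit vector with $\|\sigma(s)\xi-\xi\|\leq\delta$ for all $s\in S$. Then for every $g\in F$,
\[
\big|\langle\sigma(g^{-1}ag)\xi,\xi\rangle-\langle\sigma(a)\xi,\xi\rangle\big|\leq4\sqrt{2|S|\delta/\kappa}.
\]
\end{claim}

We may assume that $\xi$ is cyclic, so that $\sigma$ is finite-dimensional. Apply Theorem \ref{thm1}(iii) to $U=\ker(\sigma\upharpoonright G)$. This gives a $\kappa$-expanding normal subgroup $N$ of $F$ with $\sigma(N)\leq\sigma(H)$. Let $\mathcal{A}$ be the commutant of $\sigma(N)$. It contains $\sigma(a)$, and it is invariant under conjugation by $\sigma(F)$. With the Hilbert--Schmidt norm, this conjugation action is a finite representation of $F/N$.

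Let $D\in\mathcal{A}$ be the average of the conjugates under $\sigma(N)$ of the projection onto $\mathbb{C}\xi$. Then $\tr(AD)=\langle A\xi,\xi\rangle$ for all $A\in\mathcal{A}$. Since $N$ is normal in $F$, this averaging commutes with conjugation by $\sigma(F)$. Hence
\[
\|\sigma(s)D\sigma(s)^*-D\|_1\leq2\delta\qquad(s\in S).
\]
By the Powers--St{\o}rmer inequality, the unit vector $X=D^{1/2}\in\mathcal{A}$ has $\mathcal{E}(X)\leq2|S|\delta$. As $N$ is $\kappa$-expanding, $X$ lies within $\sqrt{2|S|\delta/\kappa}$ of an $F$-invariant vector. So for every $g\in F$,
\[
\|\sigma(g)D\sigma(g)^*-D\|_1\leq2\|\sigma(g)X\sigma(g)^*-X\|_2\leq4\sqrt{2|S|\delta/\kappa}.
\]
Multiplying by $\sigma(a)$ and taking the trace proves Claim \ref{cla3}.

Fix $\delta>0$ with $4\sqrt{2|S|\delta/\kappa}<1$. Since $F\cap H=\{1\}$, the normal form theorem for $G*_H(H\times\langle a\rangle)$ shows that $F$ and $a$ generate the free product $F*\langle a\rangle$ in $\Gamma_H$. Let this subgroup act on $\mathbb{C}^2$ as follows. The element $a$ acts as $\mathrm{diag}(1,-1)$, and each $s\in S$ acts as the rotation through $1/l$ of a right angle. Here $l$ is so large that this rotation moves $\xi=(1,0)$ by less than $\delta$. Let $\pi$ be the induced representation of $\Gamma_H$, and regard $\xi$ as a vector in its space. With $g=s_0^l$, we have
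\[
\|\pi(s)\xi-\xi\|<\delta\quad(s\in S),\qquad
\langle\pi(a)\xi,\xi\rangle=1,\qquad
\langle\pi(g^{-1}ag)\xi,\xi\rangle=-1 .
\]

A finite direct sum of finite representations is finite. So if $\Gamma_H$ had property FD, the function $\langle\pi(\cdot)\xi,\xi\rangle$ would be a pointwise limit of functions $\langle\sigma_j(\cdot)\xi_j,\xi_j\rangle$, with each $\sigma_j$ finite and each $\xi_j$ a unit vector. For large $j$ this contradicts Claim \ref{cla3}. Thus $\Gamma_H$ does not have property FD.

Finally, consider the homomorphism $\Gamma_H\to\langle a\rangle$ that kills $G$. Its kernel is $\Gamma'=G*_HaGa\cong G*_HG$, which is finitely generated and torsion-free. It is RFD because $C^*(\Gamma')\subseteq C^*(\Gamma_H)$. Since $\Gamma'$ has index two, every representation of $\Gamma_H$ is contained in the representation induced from its restriction to $\Gamma'$. Induction from $\Gamma'$ preserves weak containment and takes finite representations to finite ones. So property FD for $\Gamma'$ would imply property FD for $\Gamma_H$, and the proof is complete.

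\begin{remark}
Both groups in Theorem \ref{thm2} are residually finite, by Malcev's theorem. In the language of \cite{BK}, each has an action by translations on a compact metrizable group whose Koopman representation is representation-maximal, while the action on its profinite completion does not have this property. Our construction imposes infinitely many relations, and we do not know the answer to Problem \ref{prob} for finitely presented groups.
\end{remark}

\begin{thebibliography}{RSW}

\bibitem[ALW]{ALW} N. Alon, A. Lubotzky and A. Wigderson, Semi-direct product in groups and zig-zag product in graphs: connections and applications, {\it 42nd IEEE Symposium on Foundations of Computer Science} (2001), 630--637.

\bibitem[AY]{AY} H. Araki and S. Yamagami, An inequality for Hilbert--Schmidt norm, {\it Comm. Math. Phys.} {\bf 81} (1981), 89--96.

\bibitem[A]{A} W. Arveson, Notes on extensions of $C^*$-algebras, {\it Duke Math. J.} {\bf 44} (1977), 329--355.

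\bibitem[B1]{B1} M. B. Bekka, Amenable unitary representations of locally compact groups, {\it Invent. Math.} {\bf 100} (1990), 383--401.

\bibitem[B2]{B2} M. B. Bekka, On the full $C^*$-algebras of arithmetic groups and the congruence subgroup problem, {\it Forum Math.} {\bf 11} (1999), 705--715.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, {\it Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[BK]{BK} P. J. Burton and A. S. Kechris, Invariant random subgroups and action versus representation maximality, {\it Proc. Amer. Math. Soc.} {\bf 145} (2017), 3961--3971.

\bibitem[C]{C} M.-D. Choi, The full $C^*$-algebra of the free group on two generators, {\it Pacific J. Math.} {\bf 87} (1980), 41--48.

\bibitem[FW]{FW} F. Fournier-Facio and R. Willett, The Local Lifting Property, Property FD, and stability of approximate representations, arXiv:2603.18456.

\bibitem[K]{K} M. Kassabov, Symmetric groups and expander graphs, {\it Invent. Math.} {\bf 170} (2007), 327--354.

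\bibitem[LS]{LS} A. Lubotzky and Y. Shalom, Finite representations in the unitary dual and Ramanujan groups, in {\it Discrete Geometric Analysis}, Contemp. Math. {\bf 347} (2004), 173--189.

\bibitem[M1]{M1} G. A. Margulis, Some remarks on invariant means, {\it Monatsh. Math.} {\bf 90} (1980), 233--235.

\bibitem[M2]{M2} G. A. Margulis, {\it Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[PS]{PS} R. T. Powers and E. St{\o}rmer, Free states of the canonical anticommutation relations, {\it Comm. Math. Phys.} {\bf 16} (1970), 1--33.

\bibitem[RSW]{RSW} E. Rozenman, A. Shalev and A. Wigderson, Iterative construction of Cayley expander graphs, {\it Theory of Computing} {\bf 2} (2006), 91--120.

\bibitem[S]{S} J. R. Stallings, Topology of finite graphs, {\it Invent. Math.} {\bf 71} (1983), 551--565.

\end{thebibliography}

\end{document}
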